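# Euclidean growth and relaxation to equilibrium in 2D froths disordered by T1 transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study rigorously the froths generated by random T1 transformations, attempted $\tau$ times per edge. For every finite $\tau$, the disordered honeycomb is Euclidean: its shell and bond distances are asymptotic to deterministic norms. From any initial froth, the entropy per cell approaches its maximum $\log(5+3\sqrt3)$ after a number of transformations proportional to the number of cells. The local statistics then approach those of a universal froth, derived from the uniform infinite planar triangulation. We bound the growth rate of the shells from below by the missing entropy, and conclude that this rate diverges with $\tau$.

## 1 Introduction

Foams, polycrystals and epithelia divide the plane into cells which meet in threes [1]. The simplest way to disorder such a pattern is to exchange neighbours at random, by T1 transformations. Ohlenbusch, Aste, Dubertret and Rivier [2] simulated this process on a honeycomb of $10^5$ cells. Following the shell analysis of [3], they counted the cells at shell distance $j$ and at bond distance $t$ from a central cell. Both numbers, $K_j$ and $F_t$, grew linearly. They found no sign of fractal behaviour, and proposed the slope $C$ of $K_j$ as a measure of disorder.

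Equilibrium looks very different. It is a uniform distribution on triangulations, accessible to exact enumeration [4]. Large uniform triangulations converge locally to the uniform infinite planar triangulation (UIPT) [5], whose balls have volume $j^{4+o(1)}$ [6]. Their direct and dual distances are asymptotically proportional [7], and their pattern frequencies are exponentially concentrated [8].

Less is known about the passage between the two regimes. For unrestricted triangulations of the sphere with $N$ vertices, global mixing needs at least of order $N^{5/4}$ flips [9]. For quadrangulations there is a polynomial upper bound [10]. These results do not describe a honeycomb after $O(N)$ flips, which is the regime of [2]. A later numerical study of a similar model left the long-time behaviour of the infinite system undetermined [11].

In this paper we treat this regime, with the exclusion rules of [2]. We prove that the growth is Euclidean at every finite time, that local equilibrium is approached at a rate independent of the size and of the initial state, and that $C$ grows without bound. We know of no earlier proof of any of these statements.

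The use of entropy production to establish local equilibrium is classical for particle systems [12]. There one works in fixed boxes, whereas a froth has no fixed lattice. Our main device is a random division into patches whose law depends only weakly on their contents. We also use Krikun's skeleton decomposition [13] and Budzinski's concentration theorem [8]. The results are stated in Section 4 and proved in the appendices.

## 2 Topological description of a froth

### Distances

Throughout, *vertex*, *edge* and *face* refer to the dual triangulation, so that a vertex of degree $k$ is a $k$-sided cell. The **shell distance** is the graph distance of the triangulation. The **bond distance** between two cells is the least number of edges crossed in going from a face at one cell to a face at the other.

A triangulation is **admissible** if it has no loop and all its degrees are at least 3. Multiple edges are allowed. Fix a surface, the sphere or the torus. Let $\Omega_N$ be the set of its admissible triangulations with $N$ vertices, rooted at a side of a face, up to orientation-preserving homeomorphism.

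We write $|M|$ for the number of vertices of a triangulation $M$. The letters $c,c'$ denote positive constants which may change from line to line.

### Polygons, stacks and bags

Let $Z_p(x)$ count loopless triangulations of the $p$-gon, with weight $x$ per inner vertex. A single edge counts as a trivial digon. Put $x=\theta(1-2\theta)^2$ and $u_0=\theta(1-2\theta)$, with $0<\theta\le1/6$. Mullin's enumeration [14] (see also [13]) gives

$$
f_x(u):=x\sum_{k\ge0}Z_{k+2}(x)u^k
=x\,\frac{u-x+(u_0-u)\sqrt{(1-2\theta)^2-4u}}{2u^2}. \tag{1}
$$

The critical point is $x_0=2/27$, at $\theta=1/6$.

A vertex of degree 2 can be erased by collapsing its two faces to one edge. The order of successive erasures does not affect the final result. A **stack** is a loopless digon which collapses in this way to a single edge. Its generating function obeys $U=1+xU^3$.

A **bag** is a nontrivial loopless digon whose inner vertices all have degree at least 3. Let $B_m$ count the bags with $m$ inner vertices. Then $B_1=0$, $B_2=1$, and $B_m\ge1$ for $m\ge2$. Such a bag has $3m+1$ edges. Substituting a stack for each of them gives

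$$
1+\sum_m B_my^m=(1+y)^{-1}Z_2\big(y(1+y)^{-3}\big),\qquad y=xU^3 .
$$

This class was enumerated by Gao and Wormald and by Bernardi [15]. One has

$$
B_m\sim c\,\gamma^m m^{-5/2},\qquad \gamma=\frac1{x_0U(x_0)^3}=5+3\sqrt3 . \tag{2}
$$

### The number of froths

On the sphere, opening the root edge produces a bag. We must exclude the bags in which one end has a single inner edge, and there are $B_{N-3}$ of these for each end. Hence

$$
|\Omega_N|=B_{N-2}-2B_{N-3}\qquad\text{(sphere)}. \tag{3}
$$

On the torus, the **systole** is the length of a shortest noncontractible cycle. It is at most $c\sqrt N$ [16]. (Multiple edges do not matter here, since contractible digons can be collapsed.) Cut along such a cycle and close each hole with a cone, or with the smallest bag if the cycle has length 2. This gives an admissible sphere with $N+O(\sqrt N)$ vertices, and the operation is at most $N^c$-to-one. On both surfaces, therefore,

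$$
|\Omega_N|\le\gamma^Ne^{c\sqrt N}. \tag{4}
$$

## 3 Disordering by random T1 transformations

### Finite froths

Each edge carries a Poisson clock of rate 1. When it rings, the edge is replaced by the other diagonal of its quadrilateral, provided the result is admissible. Thus a flip is refused exactly when an end of the edge has degree 3 or the two opposite vertices coincide. Time $\tau$ counts attempts per edge, and the run of [2] corresponds to $\tau\approx10/3$.

A flipped root edge is given a random orientation. The transition rates on $\Omega_N$ are then symmetric. Let $\mu_\tau$ be the law of the froth $T_\tau$. Its entropy and its missing entropy per cell are

$$
H(\mu_\tau)=-\sum_T\mu_\tau(T)\log\mu_\tau(T),\qquad
\Delta_N(\tau)=\log\gamma-H(\mu_\tau)/N .
$$

### The infinite honeycomb

The same rule defines a process started from the triangular lattice $\Lambda$ of unit spacing (Appendix A). Cells keep their labels $z\in\Lambda$. We write $j(z)$ and $t(z)$ for the shell and bond distances from $0$ to $z$ at time $\tau$.

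For the process started from the periodic lattice $\Lambda/L\Lambda$, we put $\Delta(\tau)=\liminf_{L\to\infty}\Delta_{L^2}(\tau)$.

## 4 Results and Discussion

### Shell, bond and combined structures

**Theorem 1.** *For each $\tau<\infty$ there are deterministic norms $\|\cdot\|_s$ and $\|\cdot\|_b$, invariant under rotation by $60^\circ$, such that almost surely*

$$
j(z)\sim\|z\|_s,\qquad t(z)\sim\|z\|_b\qquad(|z|\to\infty).
$$

*Moreover, $\|z\|_b\ge\|z\|_s\ge c\,e^{-c'\tau}|z|$.*

The proof is in Appendix A. Counting lattice points gives, almost surely,

$$
\sum_{i\le j}K_i\sim\tfrac12C(\tau)j^2,\qquad
\sum_{i\le t}F_i\sim\tfrac12C_b(\tau)t^2, \tag{5}
$$

where each slope is $4/\sqrt3$ times the area of the corresponding unit ball. These are the linear laws of [2], in summed form.

The combined structure follows in the same way. For $z$ uniform among the cells with $j(z)\le J$, the pair $(j(z),t(z))/J$ converges in law to $(\|u\|_s,\|u\|_b)$, where $u$ is uniform in the unit ball of $\|\cdot\|_s$.

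### Entropy

Put $\eta(r)=(\log\log r)^{3/2}(\log r)^{-1/2}$.

**Theorem 2.** *There are absolute constants $c,\tau_0$ such that, on the sphere or the torus and for every initial distribution,*

$$
|\Delta_N(\tau)|\le c\,\eta(\min(\tau,N))\qquad\text{whenever }\min(\tau,N)\ge\tau_0 .
$$

The proof is in Appendices B and C. Suppose that $A\subset\Omega_N$ has at most $\gamma^Ne^{-aN}$ elements. Splitting the entropy between $A$ and its complement, and using (4), gives

$$
a\,\mu_\tau(A)\le\Delta_N(\tau)+c/\sqrt N. \tag{6}
$$

Thus every property which is exponentially rare at equilibrium becomes unlikely after $O(N)$ flips.

### The slope as a measure of disorder

**Theorem 3.** *For every $\tau$, one has $C(\tau)\ge c\,\Delta(\tau)^{-1/2}$. For large $\tau$,*

$$
c\,\frac{(\log\tau)^{1/4}}{(\log\log\tau)^{3/4}}\le C(\tau)\le e^{c'\tau}. \tag{7}
$$

The first assertion is proved in Appendix D. With Theorems 1 and 2, it implies (7).

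A nearly maximal entropy therefore forces a large slope, which supports the interpretation of $C$ proposed in [2]. But $C$ has no finite stationary value. The value $56.6$ reported there cannot be a constant of the T1 process.

### The stationary froth

A **local observable** is a function $\phi$, with values in $[0,1]$, which depends only on how the faces within a fixed dual distance of the root face are glued. Let $\bar\phi(T)$ be its average over all rootings of $T$.

**Theorem 4.** *There is a random admissible triangulation $\mathbb F$ of the plane, with finite degrees, such that, under the hypotheses of Theorem 2,*

$$
\mathbb P\big(|\bar\phi(T_\tau)-\mathbb E\phi(\mathbb F)|>\varepsilon\big)
\le c(\phi,\varepsilon)\,\eta(\min(\tau,N))
$$

*for every local observable $\phi$ and every $\varepsilon>0$. The disordered infinite honeycomb converges locally in law to $\mathbb F$ as $\tau\to\infty$. The froth $\mathbb F$ is obtained from the UIPT by removing loops with their contents and then erasing vertices of degree 2 repeatedly. Its proportion of three-sided cells is $2-\sqrt3$.*

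The proof is in Appendix E. Since $\mathbb F$ has finite degrees, the laws of $K_j$ and $F_t$ converge at each fixed distance, even though the asymptotic slope $C(\tau)$ diverges.

## 5 Conclusions

A honeycomb disordered for a finite time is Euclidean at large distances. At any fixed distance it approaches a reduced UIPT as time increases. This reconciles the simulations of [2] with the equilibrium theory. The Euclidean structure costs at least $c/C^2$ of entropy per cell, and the dynamics drives the missing entropy to zero.

Several questions remain. The two bounds in (7) are far apart. We have not proved an asymptotic law for a single shell, the divergence of $C_b$, or the Poisson form of the fluctuations proposed in [2]. The processes of [2] which change the number of cells are not treated.

## A Euclidean growth at finite time

In this appendix edges keep their labels when flipped. Euclidean distances between labels refer to their initial positions (midpoints, for edges).

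### Construction

The *state* of an edge $e$ consists of its two faces, with the labels of their sides and corners. Let $Q(e)$ be the set of the five edges of these faces. The relation $f\in Q(e)$ is symmetric. A ring of $e$ reads and changes only the states of edges in $Q(e)$, and preserves this set. We call $Q(e)$ the *support* of the ring.

We use Harris's construction [17]. Join $e$ and $f$ when $Q(e)\cap Q(f)\neq\emptyset$. In every configuration this graph has degree at most 25, so the edges which ring during the next $1/50$ units of time form finite clusters. The unions of the sets $Q(e)$ over different clusters are disjoint, and each is preserved by the flips of its cluster. We can therefore update the clusters separately. Each vertex meets finitely many of them, so the result is a triangulation of the plane with finite degrees. Iteration defines the process, as a translation-covariant function of the clocks.

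### Locality

A *chain* is a sequence of rings, at increasing times in $[0,\tau]$, in which consecutive supports intersect. Rings whose support meets five given edges occur at rate at most 25. The expected number of chains of length $k$ starting at a given edge is thus at most $(25\tau)^k/k!$.

By translation invariance, the expected number whose last support contains a given edge $e$ is at most 15 times this bound. Let $D(e)$ be the greatest length of such a chain, and put $R(e)=3^{D(e)}$. For every $p\ge1$,

$$
\mathbb E\,R(e)^p\le15\exp(25\cdot3^p\tau). \tag{8}
$$

We need two properties.

(i) *Up to time $\tau$, all labels in the state of $e$ lie within $R(e)$ of $e$.* Initially they lie within distance 1. Suppose that, just before a ring, the largest current value of $D$ on its support is $m$. Afterwards every edge of the support has $D\ge m+1$, and by the triangle inequality its labels lie within $3\cdot3^m$.

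(ii) *If $R(e)\le r$, switching off the clocks farther than $r$ from $e$ does not affect its state.* Consider the first time at which the state of an edge differs in the two processes. At that time there is a ring whose support contains it. Either this ring was switched off, or some edge of its support already differed. A disagreement at $e$ thus traces back along a chain to a suppressed ring. By the argument for (i), the diameters of the supports along this chain sum to at most $\sum_{m<D(e)}2\cdot3^m<R(e)$, a contradiction.

The same statements hold on $\Lambda/L\Lambda$. In particular, the periodic and infinite processes can be coupled to agree in a given disc of radius $L/4$, with probability tending to 1.

### Existence of the limits

Let $\rho(e,f)$ be the distance between edges, two edges being adjacent when they share a face. One flip raises $\rho(e,f)$ by at most 1. It can do so only if the flipped edge is the third side of a face used by a chosen geodesic, and this happens at rate at most $\rho(e,f)$. Hence $\rho(e,f)$ is dominated by a linear birth process and has all moments. The same reasoning applies to the degree of a vertex, and to one plus the distance from a given edge to the edges at a given vertex.

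Let $e_z$ be the lattice edge leaving $z$ in a fixed direction. Let $\xi_z$ be the largest distance, at time $\tau$, from $e_z$ to an edge at $z$. It has all moments, so $\xi_z=o(|z|)$ almost surely. Also

$$
|t(z)-\rho(e_0,e_z)|\le\xi_0+\xi_z+1,\qquad
j(z)\le\rho(e_0,e_z)+\xi_0+\xi_z+1 .
$$

Björklund's shape theorem [18] implies that a stationary ergodic random semimetric $d$ on $\mathbb Z^2$, with finite moments of some order greater than 2, satisfies $d(0,z)=\|z\|+o(|z|)$ almost surely, for a deterministic seminorm. Apply it to the shell distance and to $\rho(e_z,e_{z'})$. This gives seminorms $\|\cdot\|_s\le\|\cdot\|_b$, which inherit the symmetries of the lattice.

### Nondegeneracy

Call $e$ *$k$-bad* if its states at time $\tau$ differ in the two processes which keep only the clocks within $2^k$ and within $2^{k+1}$ of $e$.

Fix $k_0$. An edge which is not $k$-bad for any $k\ge k_0$ is *short*: its ends are at most $2^{k_0+2}$ apart. Any other edge has a *rank*, the largest $k$ for which it is $k$-bad, and its ends lie within $2^{k+2}$ of its label.

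Tile the plane with squares of side $2^k$, and mark those containing the label of a $k$-bad edge. The marks have bounded range of dependence. By (ii), and (8) with $p=10$, each has probability at most $q_k=ce^{c\tau}2^{-8k}$.

For independent marks of probability $q$, the expected maximal number of marks in a connected set of $m$ squares containing the origin is at most $cm\sqrt q$ [19]. This extends to our marks, by splitting the squares into boundedly many independent classes.

Draw a self-avoiding path from $0$ with straight segments, and stop it after the edge at which its Euclidean length reaches $\lambda\ge1$. The labels of its edges of rank $k$ lie in a connected set of at most $c(1+\lambda2^{-k})$ squares containing the origin. Each marked square contributes a length at most $c8^k$. The expected maximum, over paths, of the total length of the edges which are not short is therefore at most

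$$
\sum_{k\ge k_0}c\,8^k(1+\lambda2^{-k})\sqrt{q_k}\le ce^{c\tau}2^{-k_0}\lambda .
$$

Choose $2^{k_0}$ of order $e^{c\tau}$, so that this is at most $\lambda/10$. With probability at least $4/5$, every such path then contains at least $2^{-k_0-3}\lambda$ short edges. Taking $\lambda=|z|\to\infty$ gives $\|z\|_s\ge2^{-k_0-3}|z|$. This proves Theorem 1. ∎

## B Rearrangements of a patch

Take $N$ large and $2\le n\le\log N$. A *cut* of $T\in\Omega_N$ is a set $S$ of edges, containing the root edge, such that cutting along $S$ leaves connected pieces of at most $n$ faces. These pieces are the *patches*. An edge is *inner* if it is not in $S$, and a vertex is *inner* if all its edges are inner. Other vertices are *boundary* vertices.

**Lemma 1.** *For every cut, all but a bounded number of patches have the following property. If the patch has $s$ faces and $p$ boundary sides, allowed flips of its inner edges produce at least $\gamma^{s/2}n^{-cp}$ patches which are distinct up to isomorphisms fixing the boundary sides.*

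The proof adapts Wagner's degree reduction [20]. We use repeatedly that $n+O(1)$ faces cannot make up the whole surface. This ensures that the two boundary edges of each bag formed below are distinct.

### Crossings

A *crossing* at $a$ consists of four consecutive edges leading to $w,w',w,w'$. They form two 2-cycles which intersect exactly once, transversally. This is impossible on the sphere or in a disc.

In a loopless triangulation of the torus, only boundedly many vertices have a crossing. Indeed, cutting along one crossing leaves an octagon. Any crossing vertex inside the octagon is joined to four distinct corners, since both of its 2-cycles are noncontractible. By planarity, no two such vertices share three corners.

Discard every patch in which allowed flips can produce a crossing at an inner vertex. Performing these rearrangements in all discarded patches at once gives a loopless triangulation. Hence only boundedly many patches are discarded.

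### Reducing a sector

Let $\deg a\ge4$, and let $aw_0,\dots,aw_k$ be consecutive edges containing no crossing, with $3\le k\le\deg a$. We claim:

> One of $aw_1,\dots,aw_{k-1}$ can be flipped, unless $k=3$ and the sector is filled by the bag with two inner vertices, in which case $w_0=w_3$.

A vertex of degree 3 has three distinct neighbours, so it is joined to $a$ only once. There are three cases.

- If none of $w_1,\dots,w_{k-1}$ has degree 3, the refusal of both $aw_1$ and $aw_2$ would give a crossing.
- If some but not all have degree 3, take two consecutive ones of different kinds. The edge to the one of larger degree can be flipped.
- If all have degree 3, the face beyond $w_1w_2$ shows that $w_0=w_3$. Then $w_3$ is joined twice to $a$, so its degree exceeds 3 and $k=3$. This is the exception.

### Rearranging a bag

The ends $a,b$ of a bag always have degree at least 4. Each has two boundary edges and, because there are no loops, at least one edge inside and one outside.

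Suppose the bag has $m\ge3$ inner vertices. Reduce its sector at $a$ until a single inner edge $aw$ remains. The bag then consists of two faces and a bag between $w$ and $b$, with $m-1$ inner vertices. By induction, and since $B_2=1$, every bag can be brought to a standard form. Flips are reversible, so all $B_m$ bags communicate by flips of their inner edges, whatever surrounds them.

### Gathering the vertices into bags

Initially all inner vertices of the patch are *free*. Choose a free vertex $v$ and reduce its degree to 3. If its three neighbours are boundary vertices, declare it *parked*.

Otherwise $v$ has a free neighbour $a$. Call its other neighbours $b\neq b'$. Reduce the sector at $a$ from $b'$ to $b$ which avoids $v$, until $\deg a\le4$. If $\deg a=4$, let $w$ be the fourth neighbour.

- If $\deg w\ge4$, flip $aw$.
- If $\deg w=3$, then $b$ has five distinct consecutive edges, to $b',v,a,w,b'$. Flip $ab$ and then $vb$. Both flips are allowed.

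In every case $a$ and $v$ are now adjacent and of degree 3. They are the inner vertices of a bag.

As long as this bag has an inner vertex of the patch as one of its ends, reduce the outside sector at that end to two faces. The exception cannot occur, since it would close the surface. Adding these two faces gives a larger bag, which contains that end. Stop when both ends are boundary vertices.

Parked vertices and vertices in finished bags are no longer free. Their faces touch no free vertex, so later steps do not disturb them. Repeat until no free vertex remains, and merge the bags which share an inner edge of the patch.

### Counting

The patch has genus at most 1 and at most $p$ boundary components. If it has $m$ inner vertices, Euler's relation gives $s-2m\le3p$. Collapsing the bags and deleting the parked vertices leaves exactly $s-2m$ faces. There are thus $O(p)$ parked vertices and $O(p)$ bags, whose sizes satisfy $\sum m_i\ge s/2-O(p)$.

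By (2), the bags can be filled in $\prod B_{m_i}\ge\gamma^{s/2}n^{-cp}$ ways. A given patch arises at most $n^{cp}$ times, since the positions of the boundary edges of the bags determine the fillings. ∎

## C Production of entropy

Let $T^e$ be the result of an attempted flip of $e$. For a probability $\mu$ on $\Omega_N$, put

$$
\mathcal E(\mu)=\sum_T\sum_{e\neq\text{root}}\Big(\sqrt{\mu(T^e)}-\sqrt{\mu(T)}\Big)^2 .
$$

**Lemma 2.** *For large $N$, for $2\le n\le\log N$ and for every $\mu$,*

$$
H(\mu)\ge N\log\gamma-cN\frac{\log n}{\sqrt n}-e^{cn\log n}\,\mathcal E(\mu). \tag{9}
$$

### A random cut

The separator theorems [21], applied recursively to the cubic dual graph, give a cut with at most $cN/\sqrt n$ edges. Sample $T$ from $\mu$, and then choose a cut $S$ with probability $n^{-|S|}/\Xi(T)$, where $\Xi(T)$ is the normalizing sum. We have

$$
n^{-cN/\sqrt n}\le\Xi(T)\le(1+1/n)^{3N},\qquad
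\mathbb E\big[n^{|S|/2}\mid T\big]\le\frac{(1+n^{-1/2})^{3N}}{\Xi(T)} .
$$

Jensen's inequality gives $\mathbb E|S|\le cN/\sqrt n$.

Number the boundary sides of each patch uniformly at random. Let $Y$ consist of $T$, $S$ and these numberings. The perimeters satisfy $p_i\le3n$ and $\sum p_i=2|S|$. Hence

$$
H(Y)-H(\mu)=\mathbb E\Big[|S|\log n+\log\Xi(T)+\sum_i\log p_i!\Big]
\le cN\frac{\log n}{\sqrt n}. \tag{10}
$$

Let $\Sigma$ be the graph of patches, recording the root side and which numbered sides are glued together. Exploring it from the root orders the patches canonically. Thus $Y$ is equivalent to the list $(\Sigma,P_1,P_2,\dots)$, where each $P_i$ is a patch with numbered sides.

### The law of one patch

Let $\mathcal C$ be a class of values of $Y$ connected by allowed flips inside the $i$-th patch. Counting gluings of at most $n$ triangles gives $|\mathcal C|\le e^{cn\log n}$. Write $\mathbb P(Y)=\mu(T)\kappa(Y)$. On $\mathcal C$, the factor $\kappa$ is proportional to $1/\Xi(T)$.

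Suppose that $T$ and $T'$ occur in $\mathcal C$. Adding the boundary edges of $P_i$ to any cut of $T$ gives a cut of $T'$. The cuts with a given image have total weight at most $(n+1)^{p_i}$ times the weight of that image. Therefore $\Xi(T)\le(n+1)^{p_i}\Xi(T')$, and

$$
\max_{\mathcal C}\kappa\le(n+1)^{p_i}\min_{\mathcal C}\kappa . \tag{11}
$$

The bias introduced by the cut is thus controlled by the perimeter of the patch.

Call $\mathcal C$ *flat* if $\max_{\mathcal C}\mu\le4\min_{\mathcal C}\mu$. On a flat class, every conditional probability is at most $4(n+1)^{p_i}/|\mathcal C|$. If the class also satisfies the bound of Lemma 1, its conditional entropy is at least

$$
\tfrac12s_i\log\gamma-cp_i\log n . \tag{12}
$$

If $\mathcal C$ is not flat, join a maximum of $\mu$ to a minimum by fewer than $|\mathcal C|$ flips. One of these changes $\sqrt\mu$ by at least $\sqrt{\max_{\mathcal C}\mu}/(2|\mathcal C|)$. With (11), this gives

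$$
\mathbb P(\mathcal C)\le e^{cn\log n}\sum_{Y\in\mathcal C}\kappa(Y)
\sum_{e\text{ inner in }P_i}\Big(\sqrt{\mu(T^e)}-\sqrt{\mu(T)}\Big)^2 .
$$

Sum over $i$ and over the classes. Since $\kappa$ sums to 1 for each $T$, the expected number of patches whose class is not flat is at most $e^{cn\log n}\mathcal E(\mu)$.

### Summing over patches

Apply the chain rule for entropy, given $\Sigma$. Further conditioning lowers entropy, so $H(Y)$ is at least the expected sum of the conditional entropies of the patches, each given its class.

Use (12), with $\sum s_i\ge2N-4$ and $\mathbb E\sum p_i\le cN/\sqrt n$. Each patch whose class is not flat, or fails the bound of Lemma 1, loses at most $cn$. Together with (10), this proves (9). ∎

### Proof of Theorem 2

The rates are symmetric, and $(a-b)\log(a/b)\ge4(\sqrt a-\sqrt b)^2$. Hence

$$
\frac{d}{d\tau}H(\mu_\tau)\ge2\mathcal E(\mu_\tau).
$$

Since $0\le H\le cN$, there is a time $\tau'\le\tau$ with $\mathcal E(\mu_{\tau'})\le cN/\tau$.

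Suppose first that $\tau\le N$. Take $n=\lfloor c'\log\tau/\log\log\tau\rfloor$, with $c'$ so small that $e^{cn\log n}\le\sqrt\tau$. Then (9) gives $\Delta_N(\tau')\le c\eta(\tau)$. Entropy increases, so the same bound holds at time $\tau$. For $\tau>N$, use the bound at time $N$. The lower bound on $\Delta_N$ follows from (4). ∎

## D The entropy cost of a Euclidean structure

**Lemma 3.** *There is $c>0$ such that, for each fixed $\delta\in(0,1]$ and large $N$, at most $\gamma^Ne^{-c\delta^2N}$ triangulations of the torus in $\Omega_N$ have systole at least $\sigma=\sqrt{\delta N}$.*

### Removing the degree constraint

Replace each edge of $T$ independently by a stack, choosing a stack with $m$ inner vertices with probability $x_0^m/U(x_0)$. The result $M$ determines $T$ and the stacks, and has the same systole. By (2), it is obtained with probability $\gamma^Nx_0^{|M|}$.

Stacks have finite mean size, so $|M|\le c_1N$ with probability at least $1/2$, for a suitable constant $c_1$. The number in the lemma is therefore at most

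$$
2\gamma^N\sum_Mx_0^{|M|}, \tag{13}
$$

where $M$ runs over rooted loopless tori with at most $c_1N$ vertices and systole at least $\sigma$.

### Layers

Cut $M$ along a shortest noncontractible cycle $\Gamma$, so that $\sigma\le|\Gamma|\le c\sqrt N$. The two boundaries of the resulting cylinder are at distance at least $|\Gamma|/2$. Otherwise a path between them, closed by an arc of $\Gamma$, would give a shorter noncontractible cycle.

Fix an integer $h\ge3$ and put $q=\lfloor\sigma/(3h)\rfloor$. Let $\Gamma_0$ be the lower boundary. For $1\le i\le qh$, remove the faces having a vertex at distance less than $i$ from $\Gamma_0$. Let $\Gamma_i$ be the simple cycle which bounds from below the component containing the upper boundary.

Krikun's decomposition [13] encodes the region below $\Gamma_{qh}$ as follows. Each edge of $\Gamma_i$, $i\ge1$, is the base of a triangle with apex on $\Gamma_{i-1}$. The gap to the left of this triangle is a loopless triangulated $(k+2)$-gon with $k$ sides on $\Gamma_{i-1}$. These $k$ edges are the *children* of the edge. We obtain a forest of $\ell=|\Gamma_{qh}|$ plane trees, with one polygon for each node of depth less than $qh$.

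Close the upper boundary with a cone. The part above $\Gamma_{qh}$ becomes a loopless triangulated $\ell$-gon. The forest and the polygons determine $M$ up to $N^c$ choices, for the apex of the cone, the regluing and the root. Moreover, $|M|+1$ is the number of nodes of depth less than $qh$, plus the number of inner vertices of all the polygons.

Call a node of depth $0,h,\dots,(q-1)h$ a *survivor* if it has a descendant $h$ generations below. We use the construction of short contours from [13]. From each vertex, descend along the left sides of the gaps. The two paths from the ends of an edge enclose exactly its descendants. Hence the paths from the ends of an arc with no survivor merge within $h$ steps.

A level with $k$ survivors is thus homotopic to a closed walk of length at most $k(2h+1)$, and so $k\ge\sigma/(2h+1)$. For large $N$, the forest has at least $\sigma^2/(18h^2)$ survivors in all.

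### A weighted count

In (1) take $\theta=1/6-h^{-2}$. Then

$$
x=x_0-2h^{-4}-4h^{-6},\qquad u_0\le\frac19-\frac1{3h^2},\qquad f_x(u_0)=u_0 .
$$

The $h$-th iterate therefore satisfies $f_x^{\,h}(0)\le u_0$.

At $x_0$, the substitution $u=(1-w^2)/9$ turns $f_{x_0}$ into $w\mapsto w/(1+w)$. The difference $f_x^{\,h}(1/9)-f_x^{\,h}(0)$ increases with $x$, so it is at most its critical value $1/(9(h+1)^2)$. The increasing function $g(u)=2f_x^{\,h}(u)-f_x^{\,h}(0)$ thus obeys

$$
g(1/9)\le u_0+\frac{2}{9(h+1)^2}\le\frac19 .
$$

Give weight $x$ to each node of depth less than $qh$ and to each inner vertex of a polygon. Give weight $1/9$ to each node of depth $qh$, and an extra factor 2 to each survivor. The total weight of one tree is the iterate $g^q(1/9)\le1/9$. Also $Z_\ell(x)\le9^\ell$, by (1). Summing over $\ell\le c_1N$, we find

$$
2^{\sigma^2/(18h^2)}\,9^{-c\sqrt N}\sum_Mx^{|M|}\le N^c .
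$$

Since $x_0/x\le e^{c/h^4}$,

$$
\sum_Mx_0^{|M|}\le\exp\Big(\frac{cN}{h^4}-\frac{\delta N\log2}{18h^2}+c\sqrt N\Big).
$$

Take $h=\lceil c_2\delta^{-1/2}\rceil$, with $c_2$ a large constant. With (13), this proves the lemma. ∎

### Proof of Theorem 3

Fix $\tau$ and let $\alpha=\min_{|u|=1}\|u\|_s$. By hexagonal symmetry $\|u\|_s\le2\alpha|u|$, so $C(\tau)\ge c/\alpha^2$. We claim that the periodic froth has systole at least $\alpha L/10$, with probability tending to 1.

By (8), with high probability every edge has $R(e)\le\sqrt L$. The shortest displacement vectors along edges then sum to zero around every face, at all times up to $\tau$. Flips therefore preserve the total displacement of each homotopy class, and a noncontractible cycle has total displacement of length at least $L$.

Take an $\varepsilon L$-net of the torus, with a number of points independent of $L$. Around each of its points $z$, use the coupling of Appendix A. By Theorem 1 and the triangle inequality, with high probability every path which starts within $\varepsilon L$ of $z$ and reaches distance $L/8$ from $z$ has at least $\alpha L(1/8-2\varepsilon)-o(L)$ edges. Every noncontractible cycle contains such a path. A small fixed $\varepsilon$ gives the claim.

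Since systoles are $O(L)$, the claim also bounds $\alpha$ by an absolute constant. Apply Lemma 3 and (6) with $\delta=\min(1,\alpha^2/100)$. This gives $\Delta(\tau)\ge c\alpha^4\ge c'/C(\tau)^2$. ∎

## E Identification of the stationary froth

We use Theorem 2 of [8]. For uniform unrestricted triangulations of the sphere, it states that the frequency of any fixed pattern deviates by more than $\varepsilon$ from its UIPT probability with probability exponentially small in the size. By inclusion–exclusion, the same holds for averages of local observables.

The number of such triangulations with $m$ vertices is of order $\lambda_c^{-m}m^{-5/2}$, where $\lambda_c=1/(12\sqrt3)$. With weight $\lambda_c$ per inner vertex, the triangulations of the 1-gon have total weight $(2-\sqrt3)/4$ (see [8]) and finite mean size.

### Dressing

A *loop digon* is a digon containing one triangle, whose third side is a loop at either end, with any triangulation inside the loop. Sequences of loop digons have total weight $[1-(2-\sqrt3)/2]^{-1}=2/\sqrt3$.

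A *dressing* is a stack in which each edge is replaced by such a sequence. Since $\lambda_c(2/\sqrt3)^3=x_0$, dressings have total weight $W=(2/\sqrt3)U(x_0)$. They have finite mean size, and $\lambda_cW^3=1/\gamma$.

Let $T\in\Omega_N$ be a sphere. Dress its $3N-6$ edges independently, with probabilities proportional to the weights, and keep the root on its original face. The result $\hat T$ determines $T$ and the dressings. Each possible outcome $M$ has probability

$$
\mathbb P(\hat T=M\mid T)=W^6\gamma^N\lambda_c^{|M|}. \tag{14}
$$

### Local undressing

Given a local observable $\phi$ of radius $r$, define a local observable $\psi_R^\phi$ on unrestricted triangulations as follows. Within the dual ball of radius $R$, perform these two operations in a fixed order for as long as possible:

- collapse a triangulated 1-gon, together with the face outside it, to an edge;
- erase a vertex of degree 2.

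If the root face survives and the result determines $\phi$, return that value. Otherwise return 0.

For $N$ large compared with the size of the ball, these operations never remove a face of $T$ from $\hat T$. They reduce every dressing contained in the ball to an edge. Take $R=(r+2)(\ell+1)$. Errors can then occur only in dressings with more than $\ell$ faces, or at faces of $T$ within distance $r+1$, in $T$, of such a dressing. Dressings have finite mean size, so

$$
\mathbb E\Big|\sum_{\text{roots}}\psi_R^\phi(\hat T)-\sum_{\text{roots}}\phi(T)\Big|\le\varepsilon_RN,
\qquad \varepsilon_R\to0\quad(R\to\infty), \tag{15}
$$

uniformly in $T$. The same holds for the constant observable 1.

### Concentration

Put $m_R=\mathbb E\psi_R^\phi/\mathbb E\psi_R^1$, with expectations in the UIPT. Let $\mathcal B$ be the set of unrestricted spheres with at least $N$ vertices for which $\bar\psi_R^\phi$ or $\bar\psi_R^1$ deviates from its UIPT value by more than $\varepsilon_R$. By [8],

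$$
\sum_{M\in\mathcal B}\lambda_c^{|M|}\le e^{-aN}
$$

for some $a=a(\phi,R)>0$ and large $N$.

By Markov's inequality, with probability at least $1/2$ we have $|\hat T|\le cN$ and both errors in (15) are at most $6\varepsilon_RN$. If in addition $\hat T\notin\mathcal B$, taking a ratio gives $|\bar\phi(T)-m_R|\le c\varepsilon_R$, for large $R$. Any $T$ which violates this inequality therefore has $\mathbb P(\hat T\in\mathcal B\mid T)\ge1/2$. By (14), there are at most $2W^6\gamma^Ne^{-aN}$ such $T$.

By (2) and (3), these form a vanishing fraction of $\Omega_N$. Comparing two values of $R$ shows that $m_R$ converges to a limit $m(\phi)$. For every $\varepsilon>0$ there is then $a>0$ such that, for large $N$,

$$
\#\{T\in\Omega_N:|\bar\phi(T)-m(\phi)|>\varepsilon\}\le\gamma^Ne^{-aN}. \tag{16}
$$

The cutting operation of Section 2 changes $\bar\phi$ by $O(N^{-1/2})$, so (16) holds on the torus too.

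There are finitely many dual balls of each radius. The limits $m(\phi)$ therefore define a random infinite gluing $\mathbb F$, the local limit of a uniform $T\in\Omega_N$.

For a uniform sphere $T$, (14) and [8] show that $\hat T$, seen from a uniform root, converges locally to the UIPT. By the law of large numbers it also converges to an independently dressed $\mathbb F$, with the root chosen by size-biasing. Hence $\mathbb F$ is the undressed UIPT. In particular it is an admissible triangulation of the plane with finite degrees.

Combining (16), (6) and Theorem 2 gives the estimate of Theorem 4. At fixed $\tau$, the infinite froth is the local limit of the periodic ones (Appendix A). Letting $L\to\infty$ and then $\tau\to\infty$ gives its convergence to $\mathbb F$.

### Three-sided cells

On the sphere, suppose that the origin of the root has degree 3, and delete it. We obtain a rooted loopless triangulation in which only the corners of the root face may have degree 2, and the operation is reversible.

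Either this triangulation is admissible, or exactly one of the three corners has degree 2. By (3), the number of possibilities is

$$
(B_{N-3}-2B_{N-4})+3B_{N-4}=B_{N-3}+B_{N-4}.
$$

A cell carries asymptotically 6 roots on average, and a three-sided cell carries 3. The proportion of three-sided cells is therefore

$$
2\lim_{N\to\infty}\frac{B_{N-3}+B_{N-4}}{B_{N-2}-2B_{N-3}}
=\frac{2(\gamma+1)}{\gamma(\gamma-2)}=2-\sqrt3 .
$$

This completes the proof of Theorem 4. ∎
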